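\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Moduli of Hopf actions and division algebras]{Moduli of finite dimensional Hopf actions and central division algebras}
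\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be an arbitrary finite dimensional Hopf algebra over an algebraically closed field of characteristic zero. We show that the $\cH$-semisimple module algebras of a given dimension have a projective moduli space. We attach to $\cH$ a finite list of generic algebras that determines whether $\cH$ acts inner faithfully on a central division algebra, and in which degrees. The minimal degrees are at most $(\dim\cH)^2$. We also prove that $\cH$ has a Hopf-Galois action on a central division algebra if and only if $\cH^*$ has one. Finally, an inner faithful action on a central division algebra is constant in moduli exactly when $\cH$ is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional Hopf algebra that acts on a PI domain also acts on its division algebra of fractions \cite[Theorem 2.2]{SV}. The finite quantum symmetries of such domains are therefore governed by actions on \emph{central division algebras}, that is, division algebras of finite dimension over their centers. Cuadra and Etingof raised the following problem in \cite[Question 1.1]{CE}.

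\begin{question}\label{q}
Given a finite dimensional Hopf algebra $\cH$, does it act inner faithfully on some central division algebra? If so, which degrees occur?
\end{question}

The published answers start from the structure of $\cH$. A semisimple Hopf algebra acts inner faithfully on a field only if it is a group algebra \cite{EW1}. The functions on a finite group $G$ act in degree $d$ exactly when $G$ has a normal abelian subgroup of index dividing $d$ \cite[Theorem 2.1]{CE}. Several families of pointed Hopf algebras are treated in \cite{EW2,EN}. In the semisimple case the main tool is finiteness: by Ocneanu rigidity \cite{ENO}, module algebras of the relevant kind cannot be deformed. This fails already for Sweedler's Hopf algebra. Here we study Question \ref{q} with no hypothesis on $\cH$. \smallskip

Our first main result, proved in Section 2, shows that compactness takes the place of finiteness. \emph{The products of $\cH$-simple algebras of a given dimension are exactly the semistable points of a problem in geometric invariant theory, and their moduli space is projective.} These algebras describe the exact module categories over $\operatorname{Rep}\cH$; see \cite{AM}. The closest earlier work we know is that of Meir \cite{Mei}, who constructed an affine variety of cocycle deformations. Our theorem holds in every characteristic. It implies that a semisimple Hopf algebra has finitely many indecomposable semisimple module categories even when it is not cosemisimple. \smallskip

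Our second result, in Section 4, answers both parts of Question \ref{q} by a finite list. \emph{There are finitely many algebras $G_i$, constructed from the structure constants of $\cH$, such that $\cH$ acts inner faithfully in degree $d$ if and only if some $G_i$ is an inner faithful division algebra of degree dividing $d$.} The point is that every action can be replaced by one of bounded size, whose degree divides $d$ and is at most $(\dim\cH)^2$. For $d$ prime to $(\dim\cH)!$ this gives an action on a field, as in \cite[Proposition 3.3]{CEW}. The tool is a construction of division algebras given in Section 3. \smallskip

The same construction yields our third result, in Section 5: \emph{$\cH$ has a Hopf-Galois action on a central division algebra if and only if $\cH^*$ does.} This gives such actions for all finite dimensional quotients of PI Hopf domains and for their duals. Our fourth result, in Section 6, is a dichotomy. \emph{An inner faithful action on a central division algebra is constant in moduli if $\cH$ is semisimple, and otherwise it degenerates to an action on an algebra with nonzero radical.} \smallskip

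We do not obtain a structural description of the Hopf algebras that pass the test, and we do not give an algorithm for deciding whether a given $G_i$ is a division algebra. \bigskip

{\bf Notation and conventions.} The field $\kk$ is algebraically closed. It has characteristic zero except in Section 2. We fix a Hopf algebra $\cH$ of dimension $N$ over $\kk$ and put $\cK=\cH^*$. An \emph{$\cH$-algebra} over a field $F\supset\kk$ is a finite dimensional $F$-algebra $A$ with an $F$-linear module algebra structure. It is \emph{$\cH$-simple} if it has exactly two $\cH$-stable ideals, and \emph{$\cH$-semisimple} if it is a direct product of $\cH$-simple algebras. An \emph{equivariant module} is a right $A$-module with an $\cH$-action such that $h\cdot(ma)=(h_1\cdot m)(h_2\cdot a)$. Modules and bimodules over $F$-algebras are finite dimensional, and $F$ acts centrally on them. We use the following known facts.
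\begin{itemize}
\item[(F1)] An $\cH$-algebra with no nonzero nilpotent $\cH$-stable ideal is $\cH$-semisimple \cite[Theorem 0.3 and Section 4]{SV}.
\item[(F2)] If $A$ is $\cH$-simple and $M$ is an equivariant module, then $M^{\oplus a}$ is a free $A$-module for some $a>0$ \cite[Theorem 3.5]{Sk1}.
\item[(F3)] If $\cH$ acts on a central division algebra $D$, then $D$ is finite dimensional over the field $Z(D)\cap D^{\cH}$ \cite{Er}; see also \cite{Et}.
\item[(F4)] If $\cH$ acts on a division algebra $D$, then $[D:D^{\cH}]\le N$ \cite[Corollary 2.3]{BCF}. Equality holds if and only if the action is Hopf-Galois, and then $D\#\cH\cong\Mat_N(D^{\cH})$ \cite[Theorem 8.3.7]{Mo}.
\end{itemize}

\section{A projective moduli space of Hopf actions}

\subsection{The main theorem}
In this section $\kk$ has arbitrary characteristic. Let $Y_n$ be the affine variety of pairs consisting of an $\cH$-module structure on $\kk^n$ and an associative product on $\kk^n$ with $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$. We do not require a unit. The group $GL_n$ acts on $Y_n$ by transport of structure. Let $R_m$ be the space of regular functions $f$ on $Y_n$ such that $f(gy)=\det(g)^{-m}f(y)$. A point is \emph{semistable} if some $f\in R_m$ with $m>0$ does not vanish at it. The variety
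$$
\fM_n=\operatorname{Proj}\textstyle\bigoplus_{m\ge0}R_m
$$
is a good quotient of the set $Y_n^{ss}$ of semistable points \cite[Section 2]{Ki}.

\begin{theorem}\label{moduli}
\begin{enumerate}
\item[(i)] A point of $Y_n$ is semistable if and only if it is a unital $\cH$-semisimple algebra.
\item[(ii)] The variety $\fM_n$ is projective. Its points correspond bijectively to the isomorphism classes of $\cH$-semisimple algebras of dimension $n$ that are completely reducible as equivariant modules over themselves.
\item[(iii)] In characteristic zero, the semisimple algebras form the preimage of an affine open subset $\fM_n^\circ\subset\fM_n$.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary results}

\begin{lemma}\label{sym}
Let $A$ be $\cH$-semisimple over $\kk$, and let $M,M'$ be equivariant modules. Then $M$ is projective over $A$, and $\dim\Hom_A(M,M')=\dim\Hom_A(M',M)$. If $A$ is $\cH$-simple, this number is $\dim M\cdot\dim M'/\dim A$.
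\end{lemma}

\begin{proof}
We may assume that $A$ is $\cH$-simple. By (F2), $M^{\oplus a}\cong A^{\oplus b}$. So $M$ is projective, $a\dim\Hom_A(M,M')=b\dim M'$, and $b/a=\dim M/\dim A$.
\end{proof}

An \emph{admissible filtration} of $A\in Y_n$ is a decreasing chain $\Phi=(\Phi^i)_{i\in\Z}$ of $\cH$-submodules, running from $A$ to $0$, such that $\Phi^i\Phi^j\subset\Phi^{i+j}$. Its \emph{weight} is
$$
w(\Phi)=\sum_i i\,\dim(\Phi^i/\Phi^{i+1}).
$$
Suppose that $A$ is unital. For a decreasing chain $J=(J^j)_{j\in\Z}$ of $\cH$-stable right ideals running from $A$ to $0$, put
$$
\Psi_J^i=\{a\in A: aJ^j\subset J^{i+j}\text{ for all }j\}.
$$
This filtration is admissible, because $(h\cdot a)m=h_1\cdot\big(a\,(S(h_2)\cdot m)\big)$.

\begin{lemma}\label{weight}
Let $A$ be $\cH$-semisimple. Every $\Psi_J$ has weight zero, and its associated graded $\cH$-algebra is $\End_A(\gr J)$. Every admissible filtration $\Phi$ has $w(\Phi)\le0$, with equality only if $\Phi=\Psi_J$ for some $J$.
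\end{lemma}

\begin{proof}
The modules $P_j=J^j/J^{j+1}$ are equivariant, hence projective. So the chain $J$ splits over $A$. Under the resulting identification $A=\End_A(A)=\bigoplus_{a,b}\Hom_A(P_b,P_a)$, the subspace $\Psi_J^i$ is the sum of the terms with $a-b\ge i$. This describes the associated graded algebra. By Lemma \ref{sym},
$$
w(\Psi_J)=\sum_{a,b}(a-b)\dim\Hom_A(P_b,P_a)=0 .
$$
Given $\Phi$, take $J^j=\Phi^jA$. Then $\Phi^i\subset\Psi_J^i$ for all $i$, and therefore
$$
-w(\Phi)=w(\Psi_J)-w(\Phi)=\sum_i(\dim\Psi_J^i-\dim\Phi^i)\ge0 . \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}
A one-parameter subgroup $\lambda$ of $GL_n$ is a grading $\kk^n=\bigoplus E_i$. The limit of $\lambda(u)A$ as $u\to0$ exists exactly when $\Phi^i=\bigoplus_{l\ge i}E_l$ is an admissible filtration. The limit is then $\gr_\Phi A$, and $\det\lambda(u)=u^{w(\Phi)}$. We use the Hilbert-Mumford criterion in the form of \cite[Propositions 2.5 and 2.6]{Ki}. It says that $A$ is semistable if and only if $w(\Phi)\le0$ for all admissible $\Phi$. It also says that the orbit of $A$ is closed in $Y_n^{ss}$ if and only if $\gr_\Phi A\cong A$ whenever $w(\Phi)=0$. \smallskip

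(i) An $\cH$-semisimple algebra is semistable by Lemma \ref{weight}. Conversely, let $A$ be semistable. A nonzero nilpotent $\cH$-stable ideal $I$ would give the filtration $\Phi^0=A$, $\Phi^i=I^i$ for $i>0$, which has positive weight. So there is no such ideal. The same is then true of the algebra $\kk\oplus A$ obtained by adjoining an invariant unit. By (F1), $\kk\oplus A$ is a product of $\cH$-simple algebras. Its $\cH$-stable ideal $A$ is the product of some of them. \smallskip

(ii) The variety $\fM_n$ is projective over $\operatorname{Spec}R_0$, whose points are the closed orbits in $Y_n$. Scalar matrices rescale the product, so the product is zero on a closed orbit. Passing to the associated graded of a composition series then shows that the $\cH$-module is semisimple. Hence there are finitely many closed orbits, $R_0$ is finite dimensional, and $\fM_n$ is projective.

The points of $\fM_n$ are the closed orbits in $Y_n^{ss}$. Suppose that $A$ is completely reducible and $w(\Phi)=0$. Then $\Phi=\Psi_J$, and $J$ splits equivariantly. Hence $\gr_\Phi A\cong\End_A(\gr J)\cong A$, and the orbit is closed.

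Conversely, suppose that the orbit of $A$ is closed. Let $J$ be a composition series of the equivariant module $A$ and put $P=\gr J$. Then $A\cong\End_A(P)$. Since $P\cong A$ as an $A$-module, $\Hom_A(P,-)$ is an equivalence from equivariant $A$-modules to equivariant $\End_A(P)$-modules. It sends the completely reducible module $P$ to $\End_A(P)$. So $A$ is completely reducible. \smallskip

(iii) The discriminant of the trace form lies in $R_2$, and it is nonzero exactly at the semisimple algebras. \qed

\subsection{The semisimple case}
The next result is contained in \cite{ENO} when $\cH$ is also cosemisimple, which is automatic in characteristic zero. Its analogue for coideal subalgebras is due to Skryabin \cite{Sk2}.

\begin{corollary}\label{finite}
If $\cH$ is semisimple, then $\fM_n$ is finite for every $n$, and $\operatorname{Rep}\cH$ has finitely many indecomposable semisimple module categories.
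\end{corollary}

\begin{proof}
Let $A\in Y_n^{ss}$. Equivariant modules are the modules over the smash product $\Lambda_A=A^{\rm op}\#\cH^{\rm cop}$, whose underlying space is $A\otimes\cH$. An exact sequence of them splits over $A$ by Lemma \ref{sym}. Averaging with the integral of $\cH$, it splits over $\Lambda_A$.

Thus the $\Lambda_A$ form a bundle of separable algebras over $Y_n^{ss}$, that is, an Azumaya algebra over a finite \'etale cover. The discriminant of its reduced trace form is a nowhere vanishing function on $Y_n^{ss}$ that transforms by $\det^{-2N}$. A power of this function is a nowhere vanishing section of an ample line bundle on the projective variety $\fM_n$. So $\fM_n$ is finite.

An indecomposable semisimple module category is the category of equivariant modules over the internal endomorphism algebra $A$ of a simple object. Such an $A$ is a simple $\Lambda_A$-module, so it is $\cH$-simple and $(\dim A)^2\le N\dim A$. It is therefore one of the finitely many points of $\fM_1,\dots,\fM_N$.
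\end{proof}

\subsection{An example}

\begin{example}\label{sweedler}
Let $\operatorname{char}\kk\ne2$, and let $\cH$ be Sweedler's algebra, with grouplike $g$ and $\Delta(x)=x\otimes1+g\otimes x$. It acts on $\kk[y]/(y^2-a)$ by $g\cdot y=-y$ and $x\cdot y=b$, for $a,b\in\kk$. This algebra is $\cH$-simple unless $a=b=0$. Its isomorphism class is determined by $(a:b^2)$, so we obtain a complete rational curve in $\fM_2$. The generic point is the action on the field $\kk(y)$ given by $x\cdot f=(f(y)-f(-y))/2y$. The point $a=0$ lies outside $\fM_2^\circ$.
\end{example}

\section{Generic division algebras}

\subsection{The result}
From now on $\kk$ has characteristic zero. The following theorem turns an $\cH$-algebra into a division algebra and lets us prescribe the degree of its invariants. The method of computing a generic index from the dimensions of representations is due to Merkurjev \cite{Mer}; see also \cite[Theorem 4.4]{KM}.

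\begin{theorem}\label{generic}
Let $A$ be an $\cH$-algebra over $F$ such that $Q=A^{\cH}$ is a division algebra, of degree $s$. Assume that:
\begin{enumerate}
\item[(a)] $\dim_FA$ divides the dimension over $F$ of every $(Q,A)$-bimodule;
\item[(b)] some $Q$-bimodule contains, over $\overline F$, all simple bimodules with the same multiplicity $\nu\ge1$.
\end{enumerate}
Put $t=\nu$. If $A$ is a division algebra, one may also take $t=\gcd(s,\nu)$. Then there is a division $\cH$-algebra $D'$ over a field $F'\supset F$ such that the $\cH$-algebras $\Mat_s(D')$ and $\Mat_t(A)$ become isomorphic over an extension of $F'$.
\end{theorem}

\subsection{Auxiliary results}
Let $Z$ be the center of $Q$, and let $\Sigma$ be the set of $F$-embeddings of $Z$ in $\overline F$. Choose a finite Galois extension $\widetilde F/F$ such that $Q\otimes_F\widetilde F\cong\prod_{\sigma\in\Sigma}\Mat_s(\widetilde F)$.

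Let $L\supset F$ be a field. A right $Q\otimes_FL$-module $U$ has \emph{type $t$} if over $\overline L$ it contains every simple module exactly $t$ times. Its dimension is then $m=ts|\Sigma|$. Put
$$
A_U=\End_{A\otimes L}(U\otimes_QA)=U\otimes_QA\otimes_QU^\vee,
$$
where $U^\vee$ is the dual module over $Q\otimes L$. This is an $\cH$-algebra over $L$, with $\cH$ acting on the middle factor. Since $U^{\oplus s}\cong(Q\otimes L)^{\oplus t}$, we have
\begin{equation}\label{morita}
\Mat_s(A_U)\cong\Mat_t(A\otimes_FL).
\end{equation}

Let $Y$ be the affine $F$-variety of $Q$-module structures of type $t$ on $F^m$. Over $\overline F$ it is a single orbit of $G=GL_m$. It carries a tautological $G$-equivariant module $\cU$. The bundle $\cM=\cU\otimes_QA$ has rank
$$
\rho=\frac ts\dim_FA .
$$

\begin{lemma}\label{rank}
Let $\cV$ be a $G$-equivariant coherent sheaf of right $A\otimes\cO_Y$-modules on which the scalar matrices act with weight one. Then $\rho$ divides $\rk\cV$.
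\end{lemma}

\begin{proof}
As $Y$ is homogeneous, $\cV$ is locally free. By equivariance it has a well defined fiber $\cV(U)$ at any module $U$ of type $t$ over a field $L$. This fiber is a right $A\otimes L$-module, functorial for isomorphisms and compatible with field extensions. Fix a prime $p$, with valuation $v_p$. We show that $v_p(\rk\cV)\ge v_p(\rho)$. By the choice of $t$, one of the following two cases applies. \smallskip

\emph{Case 1: $A$ is a division algebra and $v_p(t)=v_p(s)$.} Let $L$ be the fixed field of a Sylow $p$-subgroup of $\Gal(\widetilde F/F)$. The Schur indices of the simple factors of $Q\otimes L$ are powers of $p$ dividing $s$, so they divide $t$. Hence there is a module $U$ of type $t$ over $L$. Since $\cV(U)$ is a vector space over $A$, its $F$-dimension $[L:F]\rk\cV$ is divisible by $\dim_FA$. This suffices, because $p\nmid[L:F]$. \smallskip

\emph{Case 2: $v_p(t)=v_p(\nu)$.} Let $U$ have type $t$ over $\widetilde F$. The units of $Z\otimes\widetilde F$ form a split torus, which acts on $U$ and hence on $\cV(U)$. Its weights are vectors $\lambda\in\Z^\Sigma$ with $\sum_\sigma\lambda_\sigma=1$. The dimension $r_\lambda$ of the weight space $\cV(U)_\lambda$ does not depend on $U$, and it is constant on Galois orbits. So it is enough to prove
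$$
v_p(o_\lambda r_\lambda)\ge v_p(\rho),
$$
where $o_\lambda$ is the size of the Galois orbit of $\lambda$.

Let $P$ be a Sylow $p$-subgroup of the stabilizer of $\lambda$ in $\Gal(\widetilde F/F)$, and let $L$ be its fixed field. Then $v_p([L:F])=v_p(o_\lambda)$. Since $\sum\lambda_\sigma=1$, the group $P$ fixes some $\sigma\in\Sigma$ with $p\nmid\lambda_\sigma$. Put $Q_\sigma=Q\otimes_{Z,\sigma}L$, a central simple $L$-algebra of degree $s$.

The Schur indices of the simple factors of $Q_\sigma\otimes_FQ^{\rm op}$ are powers of $p$, and by (b) they divide $\nu$. So they divide $t$. Hence there is a $(Q_\sigma,Q)$-bimodule $T$ over $L$ that contains, over $\widetilde F$, every simple bimodule exactly $t$ times.

Let $S$ be a simple left module over $Q_\sigma\otimes_L\widetilde F$. Then $U_S=\Hom_{Q_\sigma\otimes\widetilde F}(S,T\otimes_L\widetilde F)$ has type $t$. Consider
$$
S\otimes_{\widetilde F}\cV(U_S)_\lambda .
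$$
An automorphism of $S$ is a scalar. It acts on the two factors by inverse scalars, since $\cV$ has weight one. So this space is independent of $S$ up to canonical isomorphism. As $P$ fixes $\lambda$, it descends to a $(Q_\sigma,A)$-bimodule $B$ over $L$, with $\dim_LB=sr_\lambda$.

The automorphism group of $T$ acts on $B$. The summand of $T$ on which $Z$ acts from the right through $\sigma$ is the $Q_\sigma$-bimodule $Q_\sigma^{\oplus t}$. Thus $GL_t$ acts on $B$ over $L$, and its center acts with weight $\lambda_\sigma$. Write $B=\bigoplus_\mu V_\mu\otimes_LB_\mu$, where the $V_\mu$ are irreducible representations of $GL_t$ and the $B_\mu$ are $(Q_\sigma,A)$-bimodules. The determinant of $V_\mu$ is a power of $\det$, so $t$ divides $\lambda_\sigma\dim V_\mu$. Hence $v_p(\dim V_\mu)\ge v_p(t)$. By (a), $\dim_FA$ divides $\dim_FB_\mu$. Therefore
$$
v_p(o_\lambda\,s\,r_\lambda)=v_p(\dim_FB)\ge v_p(t\dim_FA)=v_p(s\rho). \qedhere
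$$
\end{proof}

\subsection{Proof of Theorem \ref{generic}}
Let $W$ be the space of pairs of $m\times m$ matrices, on which $PGL_m$ acts generically freely by conjugation. Put $L=F(Y\times W)$ and $F'=L^G$. Let $U$ be the generic fiber of the pullback of $\cU$ to $Y\times W$. Scalar matrices act trivially on $A_U$. By descent along the generic $PGL_m$-torsor, $D'=(A_U)^G$ is an $\cH$-algebra over $F'$ with $D'\otimes_{F'}L\cong A_U$. In view of \eqref{morita}, it remains to show that $D'$ is a division algebra.

Suppose that $a\in D'$ is nonzero and not invertible. It acts on $U\otimes_QA$ by a nonzero singular endomorphism that commutes with $A$ and $G$. Intersect its image with $\cM\otimes_F\cO(W)$. We obtain a $G$-stable submodule $\cV$ over $A\otimes\cO_Y\otimes\cO(W)$, whose rank $c$ on $Y\times W$ satisfies $0<c<\rho$.

Let $\cV_j$ be the part of $\cV$ of degree at most $j$ in the coordinates of $W$. By Lemma \ref{rank}, $\rho$ divides the rank $h(j)$ of $\cV_j$ on $Y$. For large $j$, the function $h(j)$ is a polynomial with leading term $c\,j^\omega/\omega!$, where $\omega=\dim W$. Its $\omega$-th finite difference is $c$. So $\rho$ divides $c$, a contradiction. \qed

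\section{The degrees of the actions}

\subsection{The result}

\begin{theorem}\label{bound}
Let $\cH$ act on a central division algebra $D$ of degree $d$, and put $r=[D:D^{\cH}]$. Then there is a division $\cH$-algebra $D'$ over a field $F'$ such that:
\begin{enumerate}
\item[(i)] $D'$ and $D$ have the same annihilator in $\cH$, and $[D':D'^{\cH}]=r$;
\item[(ii)] the degree of $D'$ divides $\gcd(d,r^2)$;
\item[(iii)] $\dim_{F'}D'\le r^3$.
\end{enumerate}
\end{theorem}

We can now define the finite list. Let $Y_n^\circ\subset Y_n$ be the open set of semisimple algebras. Take its smooth locus, then the smooth locus of the complement, and so on. This partitions $Y_n^\circ$ into finitely many smooth irreducible strata. Let $G_1,\dots,G_l$ be the $\cH$-algebras at the generic points of all these strata, for $1\le n\le N^3$. We call them the \emph{generic algebras} of $\cH$.

\begin{theorem}\label{list}
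The Hopf algebra $\cH$ acts inner faithfully on a central division algebra of degree $d$ if and only if some $G_i$ is a division algebra of degree dividing $d$ on which $\cH$ acts inner faithfully. The same holds for Hopf-Galois actions.
\end{theorem}

\begin{corollary}\label{degrees}
The degrees of the inner faithful actions of $\cH$ on central division algebras are the multiples of the members of a possibly empty subset of $\{1,\dots,N^2\}$. There is a Hopf-Galois action in degree $d$ if and only if there is one in degree $\gcd(d,N^2)$.
\end{corollary}

\subsection{Proof of Theorem \ref{bound}}
Put $Q=D^{\cH}$ and $F=Z(D)\cap Q$. By (F3), $D$ is an $\cH$-algebra over $F$. Let $s$ be the degree of $Q$ and $z=[Z(Q):F]$, so that $\dim_FD=rs^2z$. A bar will denote extension of scalars to $\overline F$. We apply Theorem \ref{generic} with $A=D$. Condition (a) holds because $D$ is a division algebra.

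To check (b), regard $D$ as a module over the algebra generated by $\cH$ and the left and right multiplications. This module is simple, and its endomorphism ring is $Z(D)\cap Q=F$. So it is absolutely simple, which means that $\overline D$ is $\cH$-simple.

For $\sigma\in\Sigma$, let $e_\sigma$ be a primitive idempotent in the corresponding factor of $\overline Q$. Then $e_\sigma\overline D$ is an equivariant module of dimension $rs$. The simple $\overline Q$-bimodule indexed by $(\sigma,\tau)$ occurs in $\overline D$ with multiplicity $\dim e_\sigma\overline De_\tau$. By Lemma \ref{sym} this equals
$$
\dim\Hom_{\overline D}(e_\tau\overline D,e_\sigma\overline D)=\frac{(rs)^2}{rs^2z}=\frac rz .
$$
So (b) holds for the bimodule $D$, with $\nu=r/z$.

Take $t=\gcd(s,\nu)$, and let $D'$ be given by Theorem \ref{generic}. Since $\Mat_s(D')$ and $\Mat_t(D)$ become isomorphic as $\cH$-algebras, (i) holds. Moreover, $D'$ has degree $td/s$, and its dimension is $t^2rz\le\nu r^2\le r^3$. This gives (iii).

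For (ii), let $b_{\sigma j}$ be the multiplicity of the $\sigma$-th simple left $\overline Q$-module in the $j$-th simple left $\overline D$-module. Then $d=s\sum_\sigma b_{\sigma j}$. Counting the multiplicity of the $\sigma$-th simple module in $\overline D$ gives $rs=d\sum_jb_{\sigma j}$. So $d/s$ is an integer dividing $r$. As $t$ divides both $s$ and $r$, the degree $td/s$ divides both $d$ and $r^2$. \qed

\subsection{Proof of Theorem \ref{list} and Corollary \ref{degrees}}
The degree of an action can be multiplied by any positive integer by adjoining a quantum plane on which $\cH$ acts trivially \cite[Lemma 2.6]{CE}. This changes neither the annihilator nor the index of the invariants. It proves the ``if'' part of the theorem. Together with Theorem \ref{bound} and (F4), it also proves the corollary.

Conversely, start from an action in degree $d$ and form $D'$ as in Theorem \ref{bound}. It has dimension $n\le N^3$ over $F'$. Choosing a basis, we get a scheme point $y$ of $Y_n^\circ$ whose algebra $A_y$ satisfies $A_y\otimes_{\kk(y)}F'\cong D'$. In particular, $A_y$ is a division algebra.

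Let $\cO$ be the local ring at $y$ of the stratum containing $y$, and let $A_\cO$ be the tautological algebra over it. Since $\cO$ is regular, the associated graded algebra of $A_\cO$ with respect to the maximal ideal is a polynomial ring over $A_y$. Hence $A_\cO$ is a domain, and its generic fiber $G_i$ is a division algebra.

Semisimple algebras are rigid, so the sizes of the matrix blocks are constant along the stratum. Thus $G_i$ and $D'$ have the same degree. An element of $\cH$ that annihilates $G_i$ also annihilates $A_y$, so inner faithfulness passes to $G_i$. The dimension of the invariants is upper semicontinuous, so $[G_i:G_i^{\cH}]\ge r$. By (F4), the Hopf-Galois property passes to $G_i$ as well. \qed

\section{Duality for Hopf-Galois actions}

\begin{theorem}\label{dual}
The Hopf algebra $\cH$ has a Hopf-Galois action on a central division algebra if and only if $\cH^*$ has one.
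\end{theorem}

\begin{proof}
Let $D$ carry a Hopf-Galois action of $\cH$, and put $F=Z(D)\cap D^{\cH}$. The smash product $A=D\#\cH$ is a $\cK$-algebra over $F$, with $A^{\cK}=D$ and $\dim_FA=N\dim_FD$. We apply Theorem \ref{generic} to $\cK$ and $A$.

By (F4), $A\cong\Mat_N(D^{\cH})$. Using the diagonal matrix units, any $(D,A)$-bimodule is a direct sum of $N$ isomorphic left $D$-vector spaces. So its dimension is divisible by $N\dim_FD$, which is (a). Condition (b) holds for the bimodule $D\otimes_FD$, with $\nu=(\deg D)^2$.

We obtain a division $\cK$-algebra $D'$ with $[D':D'^{\cK}]=\dim_FA/\dim_FD=N$. This action is Hopf-Galois by (F4). The converse follows by symmetry.
\end{proof}

\begin{corollary}\label{cover}
If $\cH$ or $\cH^*$ is a quotient of a Hopf algebra that is a PI domain, then $\cH$ has a Hopf-Galois action on a central division algebra.
\end{corollary}

\begin{proof}
By Theorem \ref{dual} we may assume that there is a surjection $\pi:\widetilde\cK\to\cK$ from such a domain. Then $\cK$ coacts on $\widetilde\cK$. The canonical map sends $aS(b_1)\otimes b_2$ to $a\otimes\pi(b)$, so it is surjective. The coaction extends to the division algebra of fractions \cite[Theorem 2.2]{SV}, and the canonical map remains surjective. Hence the extension is Hopf-Galois \cite[Theorem 8.3.1]{Mo}.
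\end{proof}

This applies to all finite dimensional quotients of the De Concini-Kac algebras $U_q(\mathfrak g)$ and of the quantized function algebras $\cO_q(G)$, at roots of unity of odd order, and to their duals. It also applies to the generalized Taft algebras $T(n,m,\alpha)$, which are quotients of $\kk\langle g^{\pm1},x\rangle/(gx-qxg)$. For $\alpha\ne0$, the actions of these algebras constructed in \cite[Section 3]{EN} are not Hopf-Galois.

\begin{corollary}\label{cocycle}
Suppose that $\cH=\bigoplus_{i\ge0}\cH_i$ is graded and has a Hopf-Galois action on a central division algebra. Let $\sigma$ be a Hopf $2$-cocycle that is trivial on $\cH_0\otimes\cH_0$. Then the cocycle deformation $\cH^\sigma$ also has such an action.
\end{corollary}

\begin{proof}
By Theorem \ref{dual}, $\cH$ coacts on a central division algebra $D$, defining a Hopf-Galois extension. Let $F$ be its field of central coinvariants. For homogeneous $h,h'$ put $\sigma_u(h,h')=u^{\deg h+\deg h'}\sigma(h,h')$. This is a cocycle over $\kk[u]$, trivial at $u=0$. Over $\kk(u)$, the grading identifies $\cH^{\sigma_u}$ with $\cH^\sigma$.

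Give $D\otimes_FF[[u]]$ the product $a*b=a_0b_0\,\sigma_u^{-1}(a_1,b_1)$. Modulo $u$ this is $D$, so it is a domain. Inverting $u$, we get a finite dimensional division algebra over $F((u))$ with a coaction of $\cH^\sigma$. Its coinvariants still have index $N$. Now apply Theorem \ref{dual} again.
\end{proof}

\section{Degenerations of actions on division algebras}

Let $\cH$ act on a central division algebra $D$. Put $F=Z(D)\cap D^{\cH}$ and $n=\dim_FD$. By Theorem \ref{moduli}, $D$ defines a morphism $\operatorname{Spec}F\to\fM_n^\circ$. Let $S_D\subset\fM_n$ be the closure of its image. It is an irreducible projective variety, and we think of its points as the degenerations of $D$.

\begin{theorem}\label{dich}
Suppose that $\cH$ acts inner faithfully on $D$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cH$ is semisimple;
\item[(ii)] $S_D$ is a point;
\item[(iii)] every point of $S_D$ is a semisimple algebra.
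\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent, because $S_D$ is projective and $\fM_n^\circ$ is affine. Corollary \ref{finite} shows that (i) implies (ii).

Assume (ii), and let $A$ be the $\cH$-algebra over $\kk$ with closed orbit that represents $S_D$. The equivariant module $D$ is simple, so $D\otimes_F\overline F$ is completely reducible. By Theorem \ref{moduli}(ii), there is an isomorphism of $\cH$-algebras
$$
\varphi:A\otimes\overline F\to D\otimes_F\overline F .
$$
In particular, $A$ is semisimple and inner faithful. The group $\Gamma$ of automorphisms of the $\cH$-algebra $A$ is the stabilizer of a closed orbit in an affine open subset of $Y_n^{ss}$. So it is reductive, by Matsushima's criterion.

The restriction of $\varphi$ to $A^\Gamma$ does not depend on the choice of $\varphi$. Hence its image is fixed by $\Gal(\overline F/F)$ and lies in $D$. Thus $A^\Gamma$ is a finite dimensional $\kk$-algebra without zero divisors, and $A^\Gamma=\kk$.

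Let $V'\subset V$ be left $\cK$-modules. Make $A\otimes V$ a $\Gamma$-equivariant $A$-bimodule by
$$
a(b\otimes v)c=a_0bc\otimes a_1v,
$$
where $a\mapsto a_0\otimes a_1$ is the coaction of $\cK$. Since $A$ is separable and $\Gamma$ is reductive, there is a $\Gamma$-equivariant bimodule projection $A\otimes V\to A\otimes V'$. Right linearity and equivariance show that it is given by an element of $A^\Gamma\otimes\Hom(V,V')$. So it is $1\otimes\pi$ for a linear projection $\pi:V\to V'$.

Left linearity says that $\pi$ commutes with the matrix coefficients of the comodule $A$. These generate $\cK$ as an algebra, by inner faithfulness. So $\pi$ is $\cK$-linear. Hence $\cK$ is semisimple, and so is $\cH$ by the Larson-Radford theorem \cite{LR}.
\end{proof}

Thus the behavior in Example \ref{sweedler} is unavoidable. Whenever a nonsemisimple Hopf algebra acts inner faithfully on a central division algebra, the action spreads out over a projective variety of positive dimension, and the algebra acquires a radical along a nonempty ample divisor.

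\end{document}
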